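# Shuffled Linear Regression Without Unshuffling: The Exact Minimax Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ observations from a linear model with standard Gaussian covariates in $\mathbb R^d$, a unit regression vector and Gaussian noise of level $\sigma\le 1$, in which the responses have been permuted. We determine how accurately the regression vector can be estimated, including at noise levels where the permutation cannot be recovered. Shuffling reduces the sample size from $n$ to
$$m=\min\{n,\ \sigma^{-1}\sqrt{\log(e+n\sigma)},\ \sigma^{-2}\}.$$
For $\sigma\ge1/n$, the minimax squared error is of order $d\sigma^2/m$ once $m$ exceeds a constant multiple of $d\log d$, and it tends to its trivial value if $m=o(d\log d)$. In the first case we also find the exact asymptotic constant whenever $\sigma\to0$ and $n\sigma\to\infty$. The upper bounds come from a deconvolution least squares estimator which never matches a response to a covariate.

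## 1. Introduction

Consider the shuffled linear regression model
$$Y_i=\beta_0^TX_{\pi^*(i)}+\sigma\epsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
where $X_i\sim\mathcal N(0,I_d)$ and $\epsilon_i\sim\mathcal N(0,1)$ are all independent. The permutation $\pi^*$ and the vector $\beta_0\in S^{d-1}$ are unknown. The noise level $\sigma\in(0,1]$ is known, and the signal-to-noise ratio is $\mathrm{SNR}=\sigma^{-2}$. For $d\ge2$ and $n\ge3$ we study the minimax risk
$$\mathcal R=\inf_{\hat\beta}\ \sup_{\beta_0,\pi^*}\ \mathbb E\|\hat\beta-\beta_0\|^2 .$$
The estimator $0$ shows that $\mathcal R\le1$.

Much of the theory of (1.1) concerns the permutation. Unnikrishnan et al. (2018) treated the noiseless model. Pananjady et al. (2018) showed that recovering $\pi^*$ requires an SNR polynomial in $n$. For $d=o(n)$, Lufkin et al. (2024) found the exponents: $n^4$ for exact recovery and $n^2$ for almost exact recovery. In particular, the data cannot be unshuffled when $n\sigma\to\infty$.

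Less is known about $\beta_0$ in that range. Abid et al. (2017) observed that least squares over $(\beta,\pi)$ can be inconsistent, and proposed matching moments. Hsu et al. (2017) studied the SNR needed to estimate $\beta_0$ and proved that order $\min\{1,d/\log\log n\}$ is necessary. The closest work is that of Gong et al. (2026). For $d\ll\log n/\log\log n$, they found the order of the detection threshold and showed that estimation has an all-or-nothing transition at $\sigma^2\asymp1/(d\log d)$. We know of no matching bounds on the size of $\mathcal R$ above this transition when $n\sigma\to\infty$, even for $d=2$.

Our starting point is the deconvolution least squares estimator (DLSE) of Azadkia and Balabdaoui (2022). It compares the empirical law of the responses with the empirical law of the values $\beta^TX_i$ convolved with the noise. Those authors work with two independent samples, for which a Gaussian design identifies only the norm of $\beta_0$. In (1.1) the two empirical laws share their sampling fluctuations, and these carry information about the direction.

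**Our Contribution:** We show that a DLSE working at resolution $\sigma$ extracts asymptotically all of this information. We obtain the order of $\mathcal R$ for dimensions up to a constant multiple of $n/\log n$, and its exact constant when $1/n\ll\sigma\ll1$. The lower bound rests on a sharp bound for the Fisher information of the shuffled likelihood. As a consequence, the SNR needed for estimation is of order
$$d\log d+\frac{(d\log d)^2}{\log\big(e+n/(d\log d)\big)}\tag{1.2}$$
when $d\to\infty$ and $n\ge Cd\log d$. The first term is the transition of Gong et al. (2026). The second dominates in higher dimensions.

**Outline of the paper:** Section 2 defines the criterion, and Section 3 states the results. Section 4 works out two examples, and Section 5 lists what remains open. All proofs are in the supplementary material.

## 2. Methodology

Write $X$ for the $n\times d$ design matrix and $Y$ for the vector of responses. Given a bandwidth $h>0$, set
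$$\chi(x)=\cos(\pi x/2)\mathbf 1\{|x|\le1\},\qquad \chi_k(x)=\chi(x/h-k),\quad k\in\mathbb Z .$$
Then $\sum_k\chi_k^2=1$. Let $\mathcal K\subset\mathbb Z$ have $\kappa$ elements. Define $F,G:\mathbb R^n\to\mathbb R^{\mathcal K}$ by
$$F_k(y)=\Big(\sum_{i=1}^n\chi_k^2(y_i)\Big)^{1/2},\qquad G_k(u)=\mathbb EF_k(u+\sigma\epsilon),\quad\epsilon\sim\mathcal N(0,I_n).$$
Thus $F(Y)$ is the square root of a smoothed histogram of the responses, and $G(X\beta)$ is its prediction from the values $\beta^TX_i$ and the noise law. For a deterministic positive definite matrix $W$, our criterion is
$$\mathbb D(\beta)=\big(F(Y)-G(X\beta)\big)^TW\big(F(Y)-G(X\beta)\big).\tag{2.1}$$
It does not depend on the order of the responses.

The square root is borrowed from minimum Hellinger distance estimation (Beran, 1977). Here it makes $F$ Lipschitz with a constant free of $n$, which lets us treat large $d$. We choose $W$ as in the generalized method of moments (Hansen, 1982).

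## 3. Main Result

**Notation and Definition.** Let $\varphi$ be the standard normal density. The letters $c,C$ denote positive constants, universal unless stated otherwise. For matrices, $\|\cdot\|$, $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_1$ are the operator, Hilbert–Schmidt and trace norms. Put $N_k=n\mathbb E\chi_k^2(Y_1)$ and
$$m=\min\{n,\ \sigma^{-1}\sqrt{\log(e+n\sigma)},\ \sigma^{-2}\}.$$
Asymptotic statements about constants refer to the regime
$$\sigma\to0,\qquad n\sigma\to\infty.\tag{3.1}$$
There we put $R=\sqrt{2\log(n\sigma)}$ and
$$K(a)=\frac1{2\pi}\int_{\mathbb R}\frac{\omega^2+a^2/4}{e^{\omega^2+a^2/4}-1}\,d\omega,\qquad m^*=\frac1{\sigma^2}\int_{-\sigma R}^{\sigma R}K(a)\,da .$$
The function $K$ is continuous, positive, even and decreasing in $|a|$. Expanding $1/(e^x-1)$ as a geometric series gives
$$K(0)=\frac{\zeta(3/2)}{4\sqrt\pi},\qquad \int_{\mathbb R}K=\frac{\pi^2}{6}.$$
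Hence $m^*\asymp m$ under (3.1).

### 3.1 The Rate of Convergence

The *pilot estimator* $\tilde\beta$ minimizes (2.1) over $S^{d-1}$ with
$$h=\max\{\sigma,1/n\},\quad r=\min\{\sqrt{\log(e+n\sigma)},1/h\},\quad\mathcal K=\{1,\dots,\lfloor r/h\rfloor\},\quad W=I.\tag{3.2}$$

**Proposition 1.** *There is a universal constant $C_0\geq 2$ such that, if $m\ge C_0d\log d$, then for all $\beta_0$ and $\pi^*$,*
$$\mathbb E\|\tilde\beta-\beta_0\|^4\le C(d\sigma^2/m)^2+Ce^{-cm}.$$

For the converse, take $\pi^*$ uniformly distributed. Let $p(y\mid u)$ be the density of $Y$ given $U=X\beta_0=u$, and set
$$e_i(u,y)=\sigma\,\partial_{u_i}\log p(y\mid u),\qquad\mathcal I=\sum_{i=1}^n\mathbb E\,e_i(U,Y)^2 .$$
Note that $e_i$ is the posterior mean of the noise attached to the $i$th covariate. For matched data the corresponding sum would equal $n$.

**Proposition 2.** *We always have $\mathcal I\le Cm$. Under (3.1), $\mathcal I\le(1+o(1))m^*$.*

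**Theorem 3.** *If $m\ge C_0d\log d$, then*
$$c\,\frac{d\sigma^2}{m}\le\mathcal R\le C\,\frac{d\sigma^2}{m}+Ce^{-cm}.$$
*The exponential term can be omitted when $\sigma\ge1/n$.*

### 3.2 The Exact Constant

Fix an integer $\ell\ge2$ and a number $B\ge1$. Take
$$h=\sigma/\ell,\qquad r=\min\{(1-1/\ell)R,\ \ell/\sigma\},\qquad\mathcal K=\{k:|k|h\le r\}.\tag{3.3}$$
With $U_1,\epsilon_1$ independent and standard normal, define
$$f=\Big(\frac{\chi_k^2}{2\sqrt{N_k}}\Big)_{k\in\mathcal K},\qquad T=n\,\mathbb E\,\mathrm{Cov}\big(f(U_1+\sigma\epsilon_1)\mid U_1\big),\qquad W=(T+I/\ell)^{-1}.$$
The *refined estimator* $\hat\beta$ minimizes (2.1) over the unit vectors within distance $B\sigma\sqrt{d/m}$ of $\tilde\beta$.

**Theorem 4.** *Assume (3.1) and $m\ge C_0d\log d$. The dimension may be fixed or growing. Then*
$$\mathcal R=(1+o(1))\,\frac{(d-1)\sigma^2}{m^*}.$$
*For every $\varepsilon>0$ there are $\ell$ and $B$ for which the maximal risk of $\hat\beta$ is eventually at most $(1+\varepsilon)\mathcal R$. In particular,*
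$$\mathcal R\sim\begin{cases}\dfrac6{\pi^2}\,(d-1)\,\sigma^4&\text{if }\sigma^2\log(n\sigma)\to\infty,\\[3mm]\dfrac{\sqrt{2\pi}}{\zeta(3/2)}\,\dfrac{(d-1)\,\sigma^3}{\sqrt{\log(n\sigma)}}&\text{if }\sigma^2\log(n\sigma)\to0 .\end{cases}$$

The condition on $m$ in these theorems has the right order.

**Theorem 5.** *If $\sigma\ge1/n$, then $\mathcal R\ge1-Cd^{-1/4}-Cm/(d\log d)$.*

**Corollary 6.** *Let $d\to\infty$ and $n\ge C_0d\log d$, and let $\mathrm{SNR}^*$ denote (1.2). If $\mathrm{SNR}\ge C\,\mathrm{SNR}^*$, then $\mathcal R\to0$. If $\mathrm{SNR}=o(\mathrm{SNR}^*)$, then $\mathcal R\to1$.*

## 4. Examples

**Example 1.** Let $d$ be fixed, and let $\sigma\to0$ so slowly that $\sigma^2\log n\to\infty$. Then $\mathcal R\sim6(d-1)\sigma^4/\pi^2$, which does not involve $n$. However large it is, a shuffled sample is worth about $(\pi^2/6)\,\mathrm{SNR}$ matched pairs.

**Example 2.** Let $\sigma=n^{-\alpha}$ and $d\sim n^\gamma$ with $\alpha,\gamma\in(0,1)$. The permutation cannot be recovered anywhere in this range. If $\gamma<\alpha$, then
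$$\mathcal R\sim\frac{\sqrt{2\pi}}{\zeta(3/2)\sqrt{1-\alpha}}\,\frac{n^{\gamma-3\alpha}}{\sqrt{\log n}}.$$
If $\gamma\ge\alpha$, then $\mathcal R\to1$.

## 5. Discussion and Future Research Directions

The effective sample size has a simple reading. Each interval of length $\sigma$ that contains data supplies about one observation, and the data fill a range of order $\sqrt{\log(n\sigma)}$. Beyond distance $1/\sigma$ from the origin, the responses are dominated by points carried outwards by the noise, and little further information is gained.

Several questions remain. We have taken the design and the noise to be Gaussian, with $\|\beta_0\|$ and $\sigma$ known. We have not found the constant in the risk when $n\sigma$ stays bounded, and the transition at $m\asymp d\log d$ is located only up to constants. Finally, (2.1) is not convex, and we make no claim that it can be minimized in polynomial time for growing $d$.

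## Appendix A. Supplementary Material

We use the following standard facts for a standard normal vector $V$ and an $L$-Lipschitz function $g$ (Boucheron et al., 2013):
$$\mathrm{Var}\,g(V)\le\mathbb E\|\nabla g(V)\|^2\le L^2,\qquad\mathbb P\big(\pm(g(V)-\mathbb Eg(V))>Lz\big)\le e^{-z^2/2}.$$
If $V,V'$ are jointly Gaussian standard vectors with cross-covariance $tI$, $0\le t\le1$, the Hermite expansion also gives
$$\mathbb E(g(V)-g(V'))^2\le2(1-t)\,\mathbb E\|\nabla g(V)\|^2.\tag{A.1}$$

When studying symmetric functions of $Y$, we may write $Y=U+\sigma\epsilon$ with $U=X\beta_0$. Put
$$\Lambda=\frac{\pi}{2h},\qquad\xi=F(Y)-G(U),\qquad\Delta(\beta)=G(X\beta)-G(U).$$
Then
$$\mathbb D(\beta)-\mathbb D(\beta_0)=\Delta(\beta)^TW\Delta(\beta)-2\xi^TW\Delta(\beta).\tag{A.2}$$

### A.1 A Useful Lemma and Its Proof

**Lemma 7.** *The maps $F$ and $G$ are $\Lambda$-Lipschitz. Given $X$, the variable $\theta^T\xi$ is centred and sub-Gaussian with parameter $\sigma\Lambda\|\theta\|$ for every $\theta$.*

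*Moreover, let $d\le\kappa$, $0\le z\le\sqrt\kappa$, $\beta_1\in S^{d-1}$ and $\delta>0$. With probability at least $1-e^{-z^2}$, all unit vectors $\beta$ with $\|\beta-\beta_1\|\le\delta$ satisfy*
$$\|\Delta(\beta)-\Delta(\beta_1)\|\le C\Lambda\delta\sqrt\kappa,\qquad|\xi^TW(\Delta(\beta)-\Delta(\beta_1))|\le C\|W\|\sigma\Lambda^2\delta\sqrt\kappa\,(\sqrt d+z).$$

**Proof.** Almost everywhere, $\sum_k(\chi_k')^2\le\Lambda^2$. By the triangle inequality,
$$\|F(u)-F(u')\|^2\le\sum_i\sum_k(\chi_k(u_i)-\chi_k(u_i'))^2\le\Lambda^2\|u-u'\|^2 .$$
Averaging gives the same bound for $G$. The claim about $\theta^T\xi$ is Gaussian concentration in $\epsilon$.

Let $\beta,\beta'$ be unit vectors at distance $2s$. Their sum and difference are orthogonal. Hence $X\beta=A+sV$ and $X\beta'=A-sV$, where $V$ is standard normal and independent of $A$. The map $V\mapsto G(A+sV)-G(A-sV)$ is odd and $2s\Lambda$-Lipschitz, so each coordinate has mean zero and variance at most $(2s\Lambda)^2$. Concentration in $V$, and then in $\epsilon$, shows that with probability at least $1-3e^{-x^2/2}$,
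$$\|\Delta(\beta)-\Delta(\beta')\|\le2s\Lambda(\sqrt\kappa+x),\qquad|\xi^TW(\Delta(\beta)-\Delta(\beta'))|\le2s\|W\|\sigma\Lambda^2x(\sqrt\kappa+x).$$

For $j\ge1$, take a $2^{-j}\delta$-net of the cap with at most $e^{Cjd}$ points. Apply these bounds to the links between consecutive nets with $x=C'\sqrt j(\sqrt d+z)$. For $C'$ large, the total failure probability is at most $e^{-z^2}$. Summing along the chains proves the lemma. ∎

### A.2 Proof of Proposition 1

With the choices (3.2) we have $\kappa\asymp m$, $1/h\le2\kappa$ and $\sigma\le h\le1$.

**Step 1: separation of two fixed vectors.** We claim that if $\|\beta-\beta_0\|=\delta>0$, then
$$\mathbb P\big(\|\Delta(\beta)\|\le c\sqrt\kappa\min\{\delta/h,1\}\big)\le Ce^{-c\kappa}.\tag{A.3}$$

Let $s=\min\{\delta,h\}/2$. Splitting $X(\beta-\beta_0)/2$ into two independent Gaussian parts, we may write
$$X\beta=A+sV,\qquad X\beta_0=A'-sV .$$
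Here $V$ is standard normal and independent of $(A,A')$. The pairs $(A_i,A_i')$ are i.i.d. centred Gaussian, with both variances equal to $1-s^2$. Put $\tau^2=s^2+\sigma^2\le2h^2$ and
$$I_k=\{i:\ A_i/h-k\in[-\tfrac34,-\tfrac14],\ A_i'\le A_i\},\qquad M_k=\sum_j\mathbb E[\chi_k^2(A_j+\tau\epsilon_j)\mid A].$$

For $k\in\mathcal K$ we have $kh\le1/h$. So on $[(k-1)h,(k+1)h]$ the densities of $A_1$ and $Y_1$ are both comparable to $\varphi(kh)$, and $N_k\asymp nh\varphi(kh)\ge c$. Also $\mathbb P(A_i'\le A_i\mid A_i)\ge1/2$ when $A_i>0$. Thus $|I_k|$ is binomial with mean at least $cN_k$, and the Paley–Zygmund inequality gives $\mathbb P(|I_k|\ge cN_k)\ge c$.

Increasing functions of distinct multinomial counts are negatively associated and obey the Chernoff bounds (Dubhashi and Ranjan, 1998). Therefore, with probability $1-e^{-c\kappa}$, at least $c\kappa$ indices have $|I_k|\ge cN_k$.

Next, $\sum_kM_k/N_k$ has mean $\kappa$ and is a sum of $n$ independent terms in $[0,C]$. It is at most $C\kappa$ with probability $1-e^{-\kappa}$. Hence, outside an event of probability $Ce^{-c\kappa}$, at least $c\kappa$ indices satisfy
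$$|I_k|\ge cN_k\quad\text{and}\quad1+M_k\le CN_k.\tag{A.4}$$

Let $H_k(u)=\mathbb EF_k(u+\tau\epsilon)$. With $b=\sum_{j\ne i}\chi_k^2(u_j+\tau\epsilon_j)$,
$$\partial_iH_k(u)=\mathbb E\,\frac{(\chi_k\chi_k')(u_i+\tau\epsilon_i)}{\{b+\chi_k^2(u_i+\tau\epsilon_i)\}^{1/2}} .$$
For fixed $b$, the integrand is odd about $kh$ and nonnegative to the left of $kh$. If $u_i\le kh$, the density of $u_i+\tau\epsilon_i$ at a point left of $kh$ is at least its value at the mirror image. Pairing such points gives
$$\partial_iH_k(u)\ge\mathbb E(1+b)^{-1/2}\cdot\mathbb E(\chi_k\chi_k')(u_i+\tau\epsilon_i)\ge0 .$$
The quantity $h\,\mathbb E(\chi_k\chi_k')(u_i+\tau\epsilon_i)$ is a continuous, strictly positive function of $(u_i/h-k,\tau/h)$ on $[-\frac34,-\frac14]\times[0,\sqrt2]$. By Jensen's inequality, for $i\in I_k$,
$$\partial_iH_k(A)\ge ch^{-1}(1+M_k)^{-1/2},\qquad\partial_iH_k(A')\ge0 .$$

Now condition on $(A,A')$. Gaussian integration by parts gives $\mathbb E[V_i\Delta_k(\beta)]=s\{\partial_iH_k(A)+\partial_iH_k(A')\}$. Bessel's inequality and (A.4) yield $\mathbb E\|\Delta(\beta)\|^2\ge c\kappa s^2/h^2$. Since $\|\Delta(\beta)\|$ is $(\pi s/h)$-Lipschitz in $V$, the variance and concentration bounds prove (A.3).

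**Step 2: uniform separation.** Let $\eta$ be a small universal constant. Consider either a shell $\mathcal S_\delta=\{\delta/2<\|\beta-\beta_0\|\le\delta\}$ with $\delta=2^{-j}h$, $j\ge0$, or the far set $\{\|\beta-\beta_0\|>h\}$, for which we put $\delta=h$.

Each of these sets has an $\eta\delta$-net with at most $(C/(\eta h))^d$ points. By taking $C_0$ large, we make the logarithm of this number an arbitrarily small multiple of $\kappa$. Apply (A.3) at the net points, and Lemma 7 with $z=\sqrt\kappa$ around them. With probability $1-Ce^{-c\kappa}$,
$$\|\Delta(\beta)\|\ge c_1\sqrt\kappa\,\delta/h\quad\text{throughout the set},\tag{A.5}$$
where $c_1$ does not depend on $\eta$.

**Step 3: the far set.** With probability $1-Ce^{-c\kappa}$, we also have $|\xi^T\Delta(\beta_1)|\le\eta\sqrt\kappa\|\Delta(\beta_1)\|$ at every net point $\beta_1$. By Lemma 7, the whole far set then satisfies
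$$|\xi^T\Delta(\beta)|\le\eta\sqrt\kappa\|\Delta(\beta)\|+C\eta\kappa .$$
For small $\eta$, this and (A.5) make (A.2) positive. So $\mathbb P(\|\tilde\beta-\beta_0\|>h)\le Ce^{-c\kappa}$.

**Step 4: the shells.** Suppose that $\tilde\beta\in\mathcal S_\delta$, that (A.5) holds, and that the event of Lemma 7 with $\beta_1=\beta_0$ holds. Then (A.2) forces $\delta\le C_1\sigma(\sqrt d+z)/\sqrt\kappa$. If $\delta>2C_1\sigma\sqrt{d/\kappa}$, this fails for $z=\sqrt\kappa\min\{1,\delta/(2C_1\sigma)\}$. For such $\delta$,
$$\mathbb P(\tilde\beta\in\mathcal S_\delta)\le Ce^{-c\kappa}+e^{-c\kappa\delta^2/\sigma^2}.$$
Multiplying by $\delta^4$ and summing over the shells completes the proof. ∎

### A.3 An Auxiliary Result on the Function $K$

In this subsection $\epsilon$ is a scalar standard normal variable. For $g:\mathbb R\to\mathbb R$, let
$$\mathcal E_a(g)=\int\mathrm{Var}\big(g(w+\epsilon)\big)\,e^{-aw}\,dw .$$

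**Lemma 8.** *If $\mathcal E_a(g)<\infty$, then $(\mathbb E\,\epsilon g(\epsilon))^2\le K(a)\mathcal E_a(g)$. Moreover,*
$$K(a)=\sup_{g\in C_c^\infty}\{2\mathbb E\,\epsilon g(\epsilon)-\mathcal E_a(g)\}.$$

**Proof.** The convolution $\bar g=g\star\varphi$ converges absolutely for almost every $w$. It therefore converges everywhere and is smooth. The Hermite expansion gives
$$\mathbb E\,\epsilon g(\epsilon)=\bar g'(0),\qquad\mathrm{Var}\,g(w+\epsilon)=\sum_{j\ge1}\bar g^{(j)}(w)^2/j!\,.$$
Put $\psi(w)=\bar g'(w)e^{-aw/2}$, so that $\bar g^{(j)}e^{-aw/2}=(\partial+a/2)^{j-1}\psi$. With $\lambda=\omega^2+a^2/4$, Plancherel's theorem gives
$$\mathcal E_a(g)=\frac1{2\pi}\int|\hat\psi(\omega)|^2\,\frac{e^\lambda-1}{\lambda}\,d\omega.\tag{A.6}$$
On the real Hilbert space with this squared norm, the functional $\psi\mapsto\psi(0)=\frac1{2\pi}\int\hat\psi$ has squared norm $K(a)$. This proves the inequality.

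For the supremum, it suffices to show that the functions $\psi$ arising from $g\in C_c^\infty$ are dense. If $\gamma(w)=g(w)e^{-aw/2}$, then
$$\hat\psi=(i\omega+a/2)e^{(i\omega+a/2)^2/2}\hat\gamma .$$
The squared modulus of this multiplier, times the weight in (A.6), is $e^{a^2/2}(1-e^{-\lambda})$. This is bounded and almost everywhere positive. Since $\gamma$ ranges over a dense subset of $L^2$, density follows. ∎

### A.4 Proof of Proposition 2

We combine the Hoeffding decomposition with invariance under exchanging two responses. Projection arguments of this kind are used for the Fisher information of sums by Artstein et al. (2004) and Johnson and Barron (2004).

Condition on $U_1=u$, and set
$$q=q(u)=\mathbb E\,e_1^2,\qquad N=N(u)=n\sigma\varphi(u),\qquad a=\sigma u .$$
Since $e_1$ is a conditional mean of $\epsilon_1$, we have $q=\mathbb E\,\epsilon_1e_1\le1$. Also $\mathcal I=\sigma^{-1}\int N(u)q(u)\,du$.

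For $j\ge2$, the pairs $Z_j=((U_j-u)/\sigma,(Y_j-u)/\sigma)$ are i.i.d. and independent of $\epsilon_1$. Their density at $(w,v')$ is
$$\frac Nn\,e^{-aw-\sigma^2w^2/2}\varphi(v'-w).\tag{A.7}$$
Define
$$\begin{aligned}
\Psi_0(v)&=\mathbb E[e_1\mid\epsilon_1=v],\\
\Psi_1(v;z)&=\mathbb E[e_1\mid\epsilon_1=v,Z_2=z]-\Psi_0(v),\\
\Psi_2(v;z;z')&=\mathbb E[e_1\mid\epsilon_1=v,Z_2=z,Z_3=z']-\Psi_0(v)-\Psi_1(v;z)-\Psi_1(v;z').
\end{aligned}$$
These are defined pointwise, because $e_1$ is continuous and $|e_1|\le\max_j|Y_j-u|/\sigma$. Given $\epsilon_1$, the variable $e_1$ is symmetric in $Z_2,\dots,Z_n$. Orthogonality of its Hoeffding components gives
$$(n-1)\,\mathbb E\Psi_1^2+\binom{n-1}2\mathbb E\Psi_2^2\le q.\tag{A.8}$$

Exchanging $Y_1$ with another response leaves $e_1$ unchanged. Therefore
$$\Psi_0(v)+\Psi_1(v;w,v')=\Psi_0(v')+\Psi_1(v';w,v).\tag{A.9}$$
Applying the same exchange with one more pair held at $z$, and subtracting (A.9), gives
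$$\Psi_1(v;z)+\Psi_2(v;z;w,v')=\Psi_1(v';z)+\Psi_2(v';z;w,v).\tag{A.10}$$
The left side of (A.9) is symmetric in $(v,v')$, so it integrates to zero against $(v-v')\varphi(v)\varphi(v')$. Thus, for every $w$,
$$q=\iint(v'-v)\,\Psi_1(v;w,v')\,\varphi(v)\varphi(v')\,dv\,dv'.\tag{A.11}$$

**The order of $\mathcal I$.** We have $\varphi(v')^2/\varphi(v'-w)=e^{w^2}\varphi(v'+w)$. The Cauchy–Schwarz inequality in (A.11) gives
$$q^2\le(2+w^2)e^{w^2}\iint\Psi_1(v;w,v')^2\varphi(v)\varphi(v'-w)\,dv\,dv'.$$
Bound the prefactor by $2e^{3w^2/2}$, divide by this bound, and integrate over $w$ using (A.7). By (A.8) and $\sigma\le1$,
$$\frac{q^2}2\,\frac Nn\int e^{-aw-2w^2}dw\le\frac q{n-1}.$$
It follows that
$$Nq\le\min\{N,\ 4e^{-a^2/8}\}.\tag{A.12}$$
Integrating gives $\mathcal I\le n$ and $\mathcal I\le C\sigma^{-2}$. Splitting the integral at $|u|=r_0=\sqrt{2\log(e+n\sigma)}$ gives $\mathcal I\le(8r_0+1)/\sigma$. So $\mathcal I\le Cm$.

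**The local limit.** Take any sequence with $\sigma\to0$, $N\to\infty$, $a\to a_0\in\mathbb R$ and $Nq\to q_0$. We show that $q_0\le K(a_0)$.

Let $\nu$ have density $e^{-a_0w}\varphi(v'-w)$. By (A.7) and (A.8), the functions
$$N\Psi_1(v;w,v')\,e^{-(a-a_0)w/2-\sigma^2w^2/4}$$
have squared norm at most $q_0+o(1)$ in $L^2(\varphi\otimes\nu)$. Along a subsequence they converge weakly to some $\Psi$ with $\|\Psi\|^2\le q_0$. In particular, $N\Psi_1\to\Psi$ weakly in $L^2$ on compact sets.

Also $n^2\mathbb E\Psi_2^2\le Cq\to0$. By (A.7), $N\Psi_2\to0$ in $L^2$ on compact sets.

Multiply (A.10) by $N$ and pass to the limit. This shows that $\Psi(v;z)$ does not depend on $v$, so we write it as $\Psi(w,v')$. By (A.9), $\Psi(w,v)-\Psi(w,v')$ is a weak limit of functions not depending on $w$, and so does not depend on $w$. Consequently, for some functions $g_0$ and $g$,
$$\Psi(w,v')=g_0(w)+g(v')\quad\text{almost everywhere}.$$
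This gives $\mathcal E_{a_0}(g)\le\|\Psi\|^2\le q_0$.

Finally, multiply (A.11) by $N$ and integrate over $w\in[0,1]$. By the Cauchy–Schwarz computation above, the resulting functional is bounded on $L^2(\varphi\otimes\nu)$. The exponential factor tends to one uniformly on $[0,1]$. Passing to the limit gives $q_0=\mathbb E\,\epsilon_1g(\epsilon_1)$. Lemma 8 now yields $q_0^2\le K(a_0)q_0$, as required.

**Integration.** Assume (3.1) and fix $A\ge1$. On $|u|\le R-1$ we have $N(u)\to\infty$ uniformly. By the local limit and a subsequence argument,
$$N(u)q(u)\le(1+o(1))K(\sigma u)\quad\text{uniformly for }|u|\le\min\{R-1,A/\sigma\}.$$
By (A.12), the region $|u|>R-1$ contributes $O(1/\sigma)=o(m^*)$ to $\mathcal I$. The region $A/\sigma<|u|\le R-1$ is nonempty only if $m^*\ge c\sigma^{-2}$, and then it contributes at most $Cm^*\int_A^\infty e^{-a^2/8}da$. Letting $A\to\infty$ completes the proof. ∎

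### A.5 Proof of Theorem 3

The upper bound follows from Proposition 1. If $\sigma\ge1/n$, then $m\ge1/\sigma$, so $e^{-cm}\le Cm^{-3}\le C\sigma^2/m$.

For the lower bound, take $\pi^*$ uniform. The score at $\beta$ in a direction $v\perp\beta$ is $\sigma^{-1}\sum_i(v^TX_i)\,e_i(X\beta,Y)$. Since $Xv$ is independent of $(X\beta,Y)$, its second moment is $\|v\|^2\mathcal I/\sigma^2$.

Fix $\eta\in(0,1)$ and let $b=\eta/\sqrt d$. Parametrize $\beta=(\theta,\sqrt{1-\|\theta\|^2})$ with $\theta\in[-b,b]^{d-1}$. Then $\|\partial_j\beta\|^2\le(1-\eta^2)^{-1}$. Give the coordinates independent priors with density $b^{-1}\cos^2(\pi\theta_j/(2b))$, whose Fisher information is $\pi^2/b^2$.

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes squared error of each coordinate from below by the reciprocal of the sum of the mean information of the data and the information of the prior. Hence
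$$\mathcal R\ge(d-1)\Big\{\frac{\mathcal I}{(1-\eta^2)\sigma^2}+\frac{\pi^2d}{\eta^2}\Big\}^{-1}.\tag{A.13}$$
Take $\eta=1/2$, and use $\mathcal I\le Cm$ and $d\le m$. ∎

### A.6 Auxiliary Results for the Proof of Theorem 4

We work under the assumptions of Theorem 4, with the choices (3.3). Constants may now depend on $\ell$. We have
$$\kappa\asymp m,\qquad d=o(m),\qquad\min_{k\in\mathcal K}N_k\to\infty,\qquad\|W\|\le\ell,\qquad\sigma\Lambda\le C .$$
Define
$$\mu(u)=\mathbb E[\epsilon_1f(u+\sigma\epsilon_1)],\qquad S=n\,\mathbb E\,\mu(U_1)\mu(U_1)^T,\qquad J=\mathrm{tr}(WS)/\sigma^2 .$$

**Lemma 9.** *For every $\varepsilon>0$ and all sufficiently large $\ell$, we have $\liminf\mathrm{tr}(WS)/m^*\ge1-4\varepsilon$.*

**Proof.** Choose $A$ with $\int_{-A}^AK\ge(1-\varepsilon)\int K$. By Lemma 8 and compactness, there is a finite family in $C_c^\infty$ such that for each $|a|\le A$ one member $g$ satisfies
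$$2\mathbb E\,\epsilon_1g(\epsilon_1)-\mathcal E_a(g)\ge(1-\varepsilon)K(a).$$
Below, $C_\varepsilon$ depends on $A$ and this family, but not on $\ell$.

Let $|u|\le\min\{r-1,A/\sigma\}$, $a=\sigma u$ and $N=n\sigma\varphi(u)$. For the corresponding $g$, set
$$\theta_k=2\sqrt{N_k}\,g((kh-u)/\sigma)/N .$$
For small $\sigma$, every index with $\theta_k\neq0$ lies in $\mathcal K$. Since $\sum_k\chi_k^2=1$, the function $g_\ell(v)=N\theta^Tf(u+\sigma v)$ satisfies $\|g_\ell-g\|_\infty\le C_\varepsilon/\ell$. It is supported within distance one of the support of $g$. Using (A.7),
$$N\theta^T\mu(u)=\mathbb E\,\epsilon_1g_\ell(\epsilon_1),\qquad N\theta^TT\theta\le\mathcal E_a(g_\ell),$$
$$N\|\theta\|^2\le\frac{C_\varepsilon n}N\,\mathbb P(|Y_1-u|\le C_\varepsilon\sigma)\le C_\varepsilon .$$
The seminorm $\mathcal E_a^{1/2}$ obeys $\mathcal E_a(g)\le e^{a^2/2}\int g(v)^2e^{-av}dv$. Hence $|\mathcal E_a(g_\ell)-\mathcal E_a(g)|\le C_\varepsilon/\ell$. For large $\ell$, it follows that
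$$N\mu(u)^TW\mu(u)\ge N\{2\theta^T\mu(u)-\theta^TT\theta-\|\theta\|^2/\ell\}\ge(1-2\varepsilon)K(a).$$

Now integrate in $\mathrm{tr}(WS)=\sigma^{-1}\int N(u)\,\mu(u)^TW\mu(u)\,du$. If $\ell\ge A+1$, then eventually
$$\min\{A,\sigma(r-1)\}\ge(1-2/\ell)\min\{A,\sigma R\}.$$
Since $K$ decreases in $|a|$, we obtain $\mathrm{tr}(WS)\ge(1-2\varepsilon)(1-2/\ell)(1-\varepsilon)m^*$. ∎

From now on, $\ell$ is large enough that $\mathrm{tr}(WS)\ge cm$. Let $DG$ be the Jacobian of $G$, and put
$$\hat S=\sigma^2DG(U)DG(U)^T,\qquad\hat T=\mathbb E[\xi\xi^T\mid U].$$

**Lemma 10.** *The matrices $S,T,\hat S,\hat T$ have bounded operator norms, and*
$$\mathbb E\|\hat S-S\|_1+\mathbb E\|\hat T-T\|_1=o(m).$$

**Proof.** Lemma 7 bounds $\hat S$ and $\hat T$. By the Cauchy–Schwarz and Jensen inequalities,
$$\theta^TS\theta\le\theta^TT\theta\le n\mathbb E(\theta^Tf(Y_1))^2\le\|\theta\|^2/4 .$$

Let $F^\circ(y)=\sum_if(y_i)$, and define $G^\circ,\xi^\circ,\hat S^\circ,\hat T^\circ$ from $F^\circ$ in the same way as from $F$. Almost everywhere, $\nabla F_k^\circ=(F_k/\sqrt{N_k})\nabla F_k$. Moreover,
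$$\mathbb E\big(1-F_k(Y)/\sqrt{N_k}\big)^2\le\mathrm{Var}(F_k(Y)^2)/N_k^2\le1/N_k .$$
Thus $\sigma^2\mathbb E\|D(F-F^\circ)(Y)\|_{\rm HS}^2=o(m)$. The Jensen and Poincaré inequalities give
$$\sigma^2\mathbb E\|D(G-G^\circ)(U)\|_{\rm HS}^2=o(m),\qquad\mathbb E\|\xi-\xi^\circ\|^2=o(m).$$
For matrices or vectors $P,Q$ we have $\|PP^T-QQ^T\|_1\le\|P-Q\|_{\rm HS}(\|P\|_{\rm HS}+\|Q\|_{\rm HS})$. Therefore
$$\mathbb E\|\hat S-\hat S^\circ\|_1+\mathbb E\|\hat T-\hat T^\circ\|_1=o(m).$$

Finally, $\hat S^\circ=\sum_i\mu(U_i)\mu(U_i)^T$ and $\hat T^\circ=\sum_i\mathrm{Cov}(f(Y_i)\mid U_i)$ are sums of i.i.d. matrices, with means $S$ and $T$. Their Hilbert–Schmidt variances are at most $n\mathbb E\|f(Y_1)\|^4\le\kappa/\min_kN_k=o(m)$. Conclude with $\|\cdot\|_1\le\sqrt\kappa\|\cdot\|_{\rm HS}$. ∎

In particular, $J\asymp m/\sigma^2$. Let $P_0$ be the projection onto $\beta_0^\perp$, and put
$$\delta_*=\sigma\sqrt{d/m},\qquad\Gamma=P_0X^TDG(U)^TW\xi .$$

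**Lemma 11.** *For fixed $B$, uniformly over unit vectors $\beta$ with $\|\beta-\beta_0\|\le2B\delta_*$,*
$$\mathbb D(\beta)-\mathbb D(\beta_0)=J\|P_0\beta\|^2-2\Gamma^TP_0\beta+o_{\mathbb P}(d).$$

**Proof.** In this proof constants may also depend on $B$. Put $\rho=2B\delta_*$, so that $\rho=o(\sigma)$ and $\kappa\rho^2/\sigma^2\asymp d$. Write $\beta=t\beta_0+v$ with $v=P_0\beta$, $s=\|v\|$ and $t=\sqrt{1-s^2}$. Then $X\beta=tU+sV$, where $V$ is standard normal and independent of $(U,\epsilon)$.

Fix a small $\eta>0$. Take an $\eta\rho$-net of the cap with at most $(C/\eta)^d$ points, on which $s$ takes at most $C/\eta$ values. We first prove the expansion on the net.

Consider the remainder $Q(\beta)=\Delta(\beta)-sDG(U)V$, and let $g=G_k$ and $U'=tU+sV$. Since $\partial_i\partial_jg(u)=\sigma^{-1}\mathbb E[\epsilon_j\partial_iF_k(u+\sigma\epsilon)]$, Bessel's inequality gives $\|D^2g\|_{\rm HS}\le\Lambda/\sigma$. Integration by parts in $V$, followed by (A.1), yields
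$$\begin{aligned}\mathbb EQ_k^2&=\mathbb E(g(U')-g(U))^2-s^2\mathbb E\|\nabla g(U)\|^2+s^2\mathbb E\|\nabla g(U')-\nabla g(U)\|^2\\&\le(1-t)^2\Lambda^2+2s^2(1-t)\Lambda^2/\sigma^2\le Cs^4/\sigma^4.\end{aligned}$$
So $\mathbb E\|Q(\beta)\|^2=o(d)$.

The conditional mean $\mathbb E[\|Q(\beta)\|\mid U]$ depends on $\beta$ only through $s$. Its maximum over the net is therefore $o_{\mathbb P}(\sqrt d)$. Given $U$, the norm $\|Q(\beta)\|$ is $(C\rho/\sigma)$-Lipschitz in $V$. A union bound gives $\max\|Q(\beta)\|=o_{\mathbb P}(\sqrt d)$ over the net. Conditioning on $X$ and using Lemma 7, we then get $\max|\xi^TWQ(\beta)|=o_{\mathbb P}(d)$.

Given $U$, the norm $\|sW^{1/2}DG(U)V\|$ is also $(C\rho/\sigma)$-Lipschitz in $V$. Its second moment is $s^2\mathrm{tr}(W\hat S)/\sigma^2$. By Lemma 10 and a union bound, its square equals $Js^2+o_{\mathbb P}(d)$ uniformly on the net. Since $s\,\xi^TWDG(U)V=\Gamma^Tv$, substitution in (A.2) proves the expansion there.

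To leave the net, apply Lemma 7 around each net point with $z^2=Cd\log(1/\eta)$, which is eventually at most $\kappa$. With probability at least $1-\eta-o(1)$, the criterion varies by at most $C\eta\sqrt{\log(1/\eta)}\,d$ on each small cap. Since $\|\Gamma\|=O_{\mathbb P}(\sqrt{dm}/\sigma)$, the quadratic function varies there by $O_{\mathbb P}(\eta d)$. Let $\eta\to0$. ∎

### A.7 Proof of Theorem 4

The lower bound follows from (A.13) and Proposition 2, because $d\sigma^2=o(m^*)$ and $\eta$ is arbitrary.

For the upper bound, note that given $(U,\epsilon)$, the vector $\Gamma$ is centred Gaussian with covariance $\|DG(U)^TW\xi\|^2P_0$. Lemma 10 and $WTW\preceq W$ give
$$\mathbb E\|\Gamma\|^2=\frac{d-1}{\sigma^2}\,\mathbb E\,\mathrm{tr}(W\hat SW\hat T)\le(1+o(1))(d-1)J .$$
Lemma 7 gives $\mathbb E\|\xi\|^4\le Cm^2$, so $\mathbb E\|\Gamma/J\|^4\le C\delta_*^4$. Proposition 1 gives $\mathbb E\|\tilde\beta-\beta_0\|^4\le C\delta_*^4$. These constants do not depend on $B$.

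Let $E$ be the event that $\|\tilde\beta-\beta_0\|$ and $\|\Gamma/J\|$ are both at most $B\delta_*/3$. Then $\mathbb P(E^c)\le CB^{-4}$. Since $\|\hat\beta-\tilde\beta\|\le B\delta_*$, the Cauchy–Schwarz inequality gives
$$\mathbb E[\|\hat\beta-\beta_0\|^2;E^c]\le C\delta_*^2/B^2 .$$

On $E$, the unit vector near $\beta_0$ whose projection is $\Gamma/J$ is admissible in the definition of $\hat\beta$. Comparing it with $\hat\beta$ in Lemma 11 gives $J\|P_0\hat\beta-\Gamma/J\|^2=o_{\mathbb P}(d)$, that is,
$$\|P_0\hat\beta-\Gamma/J\|=o_{\mathbb P}(\delta_*).$$
Both vectors have norm at most $2B\delta_*$ on $E$, so the convergence also holds in mean square. Moreover, $\|\hat\beta-\beta_0\|=(1+o(1))\|P_0\hat\beta\|$ on $E$. Therefore
$$\mathbb E\|\hat\beta-\beta_0\|^2\le(1+o(1))\frac{(d-1)\sigma^2}{\mathrm{tr}(WS)}+\frac{C\delta_*^2}{B^2}.$$
By rotation invariance, all the bounds are uniform in $\beta_0$. Choose $\ell$ by Lemma 9, and then take $B$ large. The two special cases follow from the values of $\int K$ and $K(0)$. ∎

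### A.8 Proof of Theorem 5

We may assume that $d$ is large. Take $\beta_0$ and $\pi^*$ uniform. Put $\tau=\frac12\log(1+\sigma^2)$ and $Y^\circ=e^{-\tau}Y$. Let $\mathbb Q$ be the law under which $X$ and $Y^\circ$ are independent and standard normal.

By Mehler's formula, the likelihood ratio at $\beta$ is $L_\beta=L(X\beta,Y^\circ)$, where
$$L(u,y)=\sum_\lambda e^{-\tau|\lambda|}H_\lambda(u)H_\lambda(y).$$
Here $\lambda$ runs over integer partitions with at most $n$ parts, and the $H_\lambda$ are the orthonormal symmetrized Hermite polynomials of degree $|\lambda|$. For $t=\beta^T\beta'\ge0$ and $x=e^{-2\tau}t$,
$$\mathbb E_{\mathbb Q}L_\beta L_{\beta'}=\sum_\lambda x^{|\lambda|}\le\prod_{k\ge1}(1-x^k)^{-1}=\exp\sum_{j\ge1}\frac{x^j}{j(1-x^j)}\le e^{2/(1-x)}.\tag{A.14}$$
The last step uses $1-x^j\ge jx^{j-1}(1-x)$. Second moment formulas of this type are due to Bai and Hsing (2005); see also Jiao et al. (2025).

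Let $I(\sigma)=\mathbb E\log L_{\beta_0}$. This is an upper bound on the mutual information between $\beta_0$ and the data. By (A.14) and Jensen's inequality, $I(1)\le4$. De Bruijn's identity for the Ornstein–Uhlenbeck flow (Bakry et al., 2014) states that $dI/d\tau=-\mathbb E\|\nabla_y\log L\|^2$. Since $L$ is symmetric in its two arguments, this equals $-\mathbb E\|\nabla_u\log L\|^2=-\mathcal I/\sigma^2$. By Proposition 2, for $\sigma\ge1/n$,
$$I(\sigma)\le4+C\int_\sigma^1\min\{s^{-1}\sqrt{\log(e+ns)},\,s^{-2}\}\,\frac{ds}s\le Cm .$$

Let $\beta'$ be a draw from the posterior, and put $t=\beta_0^T\beta'$. The Bayes risk equals $1-\mathbb Et$. For two independent uniform vectors, the inner product has density at most $\sqrt d\,(1-t^2)^{(d-3)/2}$.

Let $Z$ be the average of $L_\beta$ over the sphere. Then $\mathbb P(Z\le1/d)\le1/d$. Relative to two uniform vectors and $\mathbb Q$, the joint density of $(\beta_0,\beta')$ and the data is $L_{\beta_0}L_{\beta'}/Z$. By (A.14),
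$$\mathbb P\big(d^{-1/4}\le t\le1-d^{-1/4}\big)\le\frac1d+d^{3/2}\exp\Big(2d^{1/4}-\frac{d-3}{2\sqrt d}\Big)\le\frac Cd .$$

For independent uniform vectors, the event $\{t>1-d^{-1/4}\}$ has probability at most $e^{-cd\log d}$. The data processing inequality therefore gives
$$\mathbb P(t>1-d^{-1/4})\le\frac{I(\sigma)+\log2}{c\,d\log d}.$$
Altogether, $\mathbb Et\le Cd^{-1/4}+Cm/(d\log d)$. ∎

### A.9 Proof of Corollary 6

Put $D=d\log d$, $y=n/D$ and $\psi(x)=x^2/\log(e+x)$. The middle term in the definition of $m$ is $n/\sqrt{\psi(n\sigma)}$. The function $\psi(x)/x$ is increasing, and $\psi(y\sqrt{\log(e+y)})\asymp y^2$.

Hence $\mathrm{SNR}\ge C\,\mathrm{SNR}^*$ implies $m\ge C_0D$, and Theorem 3 gives $\mathcal R\to0$. Likewise, $\mathrm{SNR}=o(\mathrm{SNR}^*)$ implies $m=o(D)$. In that case $\sigma\ge1/n$ eventually, since otherwise $m=n\ge C_0D$. Theorem 5 then gives $\mathcal R\to1$. ∎

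## References

- A. Abid, A. Poon and J. Zou (2017). Linear regression with shuffled labels. arXiv:1705.01342.
- S. Artstein, K. Ball, F. Barthe and A. Naor (2004). Solution of Shannon's problem on the monotonicity of entropy. *J. Amer. Math. Soc.* 17.
- M. Azadkia and F. Balabdaoui (2022). Linear regression with unmatched data: a deconvolution perspective. arXiv:2207.06320.
- Z. Bai and T. Hsing (2005). The broken sample problem. *Probab. Theory Related Fields* 131.
- D. Bakry, I. Gentil and M. Ledoux (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.
- R. Beran (1977). Minimum Hellinger distance estimates for parametric models. *Ann. Statist.* 5.
- S. Boucheron, G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.
- D. Dubhashi and D. Ranjan (1998). Balls and bins: a study in negative dependence. *Random Structures Algorithms* 13.
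- R. Gill and B. Levit (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.
- S. Gong, Y. Wu and J. Xu (2026). The broken-sample problem revisited II: detecting hidden linear dependencies. arXiv:2611.29186.
- L. P. Hansen (1982). Large sample properties of generalized method of moments estimators. *Econometrica* 50.
- D. Hsu, K. Shi and X. Sun (2017). Linear regression without correspondence. arXiv:1705.07048.
- S. Jiao, Y. Wu and J. Xu (2025). The broken sample problem revisited: proof of a conjecture by Bai–Hsing and high-dimensional extensions. arXiv:2503.14619.
- O. Johnson and A. Barron (2004). Fisher information inequalities and the central limit theorem. *Probab. Theory Related Fields* 129.
- L. Lufkin, Y. Wu and J. Xu (2024). Sharp information-theoretic thresholds for shuffled linear regression. arXiv:2402.09693.
- A. Pananjady, M. Wainwright and T. Courtade (2018). Linear regression with shuffled data: statistical and computational limits of permutation recovery. *IEEE Trans. Inform. Theory* 64.
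- J. Unnikrishnan, S. Haghighatshoar and M. Vetterli (2018). Unlabeled sensing with random linear measurements. *IEEE Trans. Inform. Theory* 64.
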